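\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\begin{document}
\title{A Short Proof of the Random Binning Exponent\\ of Finite--Temperature Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of Merhav's formula for the exact exponent of
the bit error rate of finite--temperature Slepian--Wolf decoding under random
binning. The original derivation finds the large deviations behavior of two
competing partition functions and then averages one against the other. We show
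that neither calculation is needed. The upper bound on the error probability
follows from union bounds, and the lower bound from a collision argument and a
symmetry between two source letters. The proof covers all rates, all positive
temperatures and all finite alphabets, and it allows zero probabilities.
\end{abstract}

\section{Introduction}

Slepian and Wolf \cite{SW73} showed that a source can be compressed down to its
conditional entropy even when the side information is known only to the decoder.
Gallager \cite{Gallager76} bounded the word error probability of random binning
for this problem by a decaying exponential, and Csisz\'ar and K\"orner
\cite{CK80}, \cite{CK81} attained the same exponent with universal decoders.
Merhav \cite{Merhav14} studied the Slepian--Wolf (SW) version of Ruj\'an's
finite--temperature decoder \cite{Rujan93}, which raises the posterior to a power
$\beta$ and then decides on each symbol by maximizing its marginal. Theorem~1 of
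\cite{Merhav14} gives the exact exponent $E(R,\beta)$ of the resulting bit error
rate at coding rate $R$.

This decoder compares two random partition functions, one for the correct symbol
and one for the wrong symbol. The proof in \cite{Merhav14}, modeled on
\cite{bid}, has three stages. It first finds the exact tail exponent of the
wrong--symbol partition function at every threshold. It then finds both tails of
the correct--symbol partition function, which takes a doubly exponential estimate
and a min--max calculation. Lastly, it averages the first result against the
second over a fine grid of thresholds. The underlying method, type class
enumeration, is surveyed in \cite{toolbox}. It has also been applied to
stochastic decoders \cite{gld}, \cite{TM20}, \cite{MY26}, but those sample
words from the posterior and do not compare two marginals. We know of no other
proof of the theorem.

The proof given here dispenses with all three stages. For the upper bound on the
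error probability, we keep only the true source vector in the correct--symbol
partition function and apply union bounds. For the lower bound, we take one
minimizer of the formula for $E(R,\beta)$ and ask whether its competing vectors
are at least as likely as the true one. If they are, collisions within a single
type class already force enough errors on every decoder. If they are not, we let
the source start with the less likely of two letters. Apart from the true vector
and one of its neighbors, the two partition functions are then independent copies
of one random variable, with a larger constant multiplying the wrong one. The
wrong copy is at least as large as the correct copy with probability at least
$1/2$, whatever their common distribution may be.

This last observation is the main simplification, and we have not seen it used
for this problem. The remaining tools are familiar. Counting the members of a bin
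by their types is taken from \cite{Merhav14} and \cite{bid}. Passing from symbol
errors to word errors at the cost of a factor of the block length is folklore,
and the reduction to competitors of the same type is in the spirit of
\cite{CK81}.

The paper is organized as follows. Section~2 fixes the notation and the model and
recalls a few textbook estimates. Section~3 states the theorem, comments on it,
and proves it.

\section{Notation, Problem Setting and Background}

\subsection{Notation}

Capital letters stand for random variables and bold letters for vectors.
Logarithms are natural, $[t]_+=\max\{t,0\}$, and $\calI[\cdot]$ is the indicator
of an event. We write $a_N\doteq b_N$ if $\frac1N\ln(a_N/b_N)\to0$. For a
distribution $Q$ on $\calX\times\calY$, let $Q_Y$ be its $Y$--marginal,
$h(Q)=H_Q(X|Y)$ its conditional entropy, and $D(Q\|P)$ its relative entropy with
respect to $P$. An $N$--type is the empirical distribution of a pair
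$(\bx,\by)$ of length $N$, and $\calT(Q|\by)$ is the set of all $\bx$ for which
$(\bx,\by)$ has type $Q$.

\subsection{Problem Setting}

The pair $(\bX,\bY)$ consists of $N$ independent drawings from a distribution $P$
on a finite set $\calX\times\calY$. Independently of the source, the encoder $f$
gives the vectors of $\calX^N$ independent labels, each uniform over
$M=\lceil e^{NR}\rceil$ bins. From $\by$ and $u=f(\bx)$, the finite--temperature
decoder computes
\begin{equation}
Z_i(s)=\sum_{\bx':\ x_i'=s}P^\beta(\bx',\by)\,\calI[f(\bx')=u],
\qquad s\in\calX,\quad 1\le i\le N,
\end{equation}
and takes $\hat x_i$ to be a maximizer of $Z_i(\cdot)$. As in \cite{Merhav14},
ties count as errors, so the symbol error probability, averaged over the source
and the binning, is
\begin{equation}
P_b=P_b(R,\beta,N)=\Pr\{Z_1(s)\ge Z_1(X_1)\mbox{ for some }s\ne X_1\}.
\end{equation}
For binary $\calX$, this is the bit error rate of \cite{Merhav14}. By symmetry,
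every position has the same error probability, and so the vector
$\hat{\bX}=(\hat X_1,\ldots,\hat X_N)$ satisfies
\begin{equation}
\label{word}
\Pr\{\hat{\bX}\ne\bX\}\le NP_b.
\end{equation}
Given $\bX=\bx$ and $\bY=\by$, the indicators $\calI[f(\bx')=f(\bx)]$,
$\bx'\ne\bx$, are independent, each with mean $1/M$.

\subsection{Background: Types and Binomial Variables}

We quote only the basic estimates of the method of types
\cite[Chapter 2]{CKbook}. There are at most $K=(N+1)^{|\calX||\calY|}$ different
$N$--types. For each $N$--type $Q$ and each $\by$ with empirical distribution
$Q_Y$,
\begin{align}
K^{-1}e^{-ND(Q\|P)}&\le\Pr\{(\bX,\bY)\mbox{ has type }Q\}\le e^{-ND(Q\|P)},
\label{prob}\\
K^{-1}e^{Nh(Q)}&\le|\calT(Q|\by)|\le e^{Nh(Q)}.\label{size}
\end{align}
A binomial variable $\Omega$ with mean $\mu$ satisfies
\begin{gather}
\tfrac12\min\{1,\mu\}\le\Pr\{\Omega\ge1\}\le\min\{1,\mu\},\label{one}\\
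\Pr\{\Omega\ge k\}\le\mu^k/k!\le(e\mu/k)^k,\qquad k=1,2,\ldots.\label{many}
\end{gather}
The lower bound follows from $\Pr\{\Omega=0\}\le e^{-\mu}$. The upper bounds are
union bounds over single trials and over sets of $k$ trials, respectively.

\section{The Exact Error Exponent}

Let $\epsilon(Q)=\sum_{x,y}Q(x,y)\ln P(x,y)$, so that
$P(\bx,\by)=e^{N\epsilon(Q)}$ when $(\bx,\by)$ has type $Q$. The exponent of
\cite{Merhav14} is $E(R,\beta)=\min_Q[D(Q\|P)+A(Q,R,\beta)]$, where
\begin{equation}
\label{A}
A(Q,R,\beta)=\min_{Q':\ Q'_Y=Q_Y}\Big\{[R-h(Q')]_+:\
\epsilon(Q')+\tfrac1\beta[h(Q')-R]_+\ge\epsilon(Q)\Big\}.
\end{equation}
We merge the two minimizations. Let $\calS$ be the compact set of pairs $(Q,Q')$
that have the same $Y$--marginal and vanish wherever $P$ does. On $\calS$, define
the continuous functions
\begin{align*}
J(Q,Q')&=D(Q\|P)+[R-h(Q')]_+,\\
G(Q,Q')&=\beta[\epsilon(Q')-\epsilon(Q)]+[h(Q')-R]_+.
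\end{align*}
Mass on a zero of $P$ would give $D(Q\|P)=\infty$ or $\epsilon(Q')=-\infty$.
Hence
\begin{equation}
\label{E}
E(R,\beta)=\min\{J(Q,Q'):\ (Q,Q')\in\calS,\ G(Q,Q')\ge0\}.
\end{equation}
The pair $(P,P)$ is feasible, so the minimum is attained and is at most $R$.

\begin{theorem}[Merhav \cite{Merhav14}]
Let $H(X|Y)>0$. For every $R\ge0$ and every $0<\beta<\infty$,
\[
\lim_{N\to\infty}\left[-\frac{\ln P_b(R,\beta,N)}{N}\right]=E(R,\beta).
\]
\end{theorem}

The condition $H(X|Y)>0$ is not written out in \cite{Merhav14}, but the statement
is false without it: if $X$ is a function of $Y$, then $P_b=0$, whereas
$E(R,\beta)\le R$. The condition $\beta>0$ is needed for (\ref{A}) to be defined.

\medskip
\noindent
{\it Remark 1.} The derivation in \cite{Merhav14} arrives, through a chain of
upper bounds, at the estimate $e^{-NA(Q,R,\beta)}$ for the error probability
given any $(\bx,\by)$ of type $Q$. As a lower bound, this estimate can fail for
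individual pairs. At $R=0$, for instance, $A$ vanishes identically, yet the
decoder just maximizes $P(\cdot,y_1)$ and is always right when $x_1$ is the
unique maximizer. The choice of the first letter in Case~2 below takes care of
this point too.

\medskip
\noindent
{\it Remark 2.} The treatment of ties is immaterial. Case~1 below applies to any
decoder, and Case~2 produces a strict inequality and works at any position. Thus
the expected fraction of wrong symbols has exponent $E(R,\beta)$ under every
tie--breaking rule.

\medskip
\noindent
{\it Proof of Theorem 1.} Write $E=E(R,\beta)$.

\medskip
\noindent
{\bf Upper bound on $P_b$.} Let $N\ge3$, and condition on a pair $(\bx,\by)$ of
type $Q$. For each $N$--type $Q'$ with $(Q,Q')\in\calS$, let $\Omega(Q')$ count
the members of $\calT(Q'|\by)\setminus\{\bx\}$ in the bin of $\bx$. This is a
binomial variable with mean at most $e^{N[h(Q')-R]}$. By (\ref{many}), outside
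an event of probability at most $K(e/N)^N$,
\begin{equation}
\label{cap}
\Omega(Q')<Ne^{N[h(Q')-R]_+}\quad\mbox{for all }Q'.
\end{equation}
An error requires the other members of the bin to weigh at least as much as $\bx$
alone:
\[
\sum_{Q'}\Omega(Q')e^{N\beta\epsilon(Q')}\ge e^{N\beta\epsilon(Q)}.
\]
The largest term of this sum is then at least $e^{N\beta\epsilon(Q)}/K$. Its
index $Q'$ has $\Omega(Q')\ge1$ and, under (\ref{cap}), it satisfies
$G(Q,Q')\ge-\delta_N$, where $\delta_N=\frac1N\ln(KN)\to0$. For each fixed $Q'$,
(\ref{one}) gives $\Pr\{\Omega(Q')\ge1\}\le e^{-N[R-h(Q')]_+}$. Summing over $Q'$
and averaging over $Q$ by (\ref{prob}), we get
\[
P_b\le K(e/N)^N+K^2\exp\Big\{-N\min_{\calS:\ G\ge-\delta_N}J\Big\}.
\]
The first term decays faster than any exponential. In the second, every limit
point of the minimizers lies in $\calS$ and has $G\ge0$, hence $J\ge E$. Since
$\calS$ is compact, $\liminf_N[-\frac1N\ln P_b]\ge E$.

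\medskip
\noindent
{\bf Lower bound on $P_b$.} Now let $(Q,Q')$ attain the minimum in (\ref{E}). We
show that $\limsup_N[-\frac1N\ln P_b]\le E$.

\medskip
\noindent
{\it Case 1: $\epsilon(Q')\ge\epsilon(Q)$.} Let $V$ be whichever of $Q$ and $Q'$
has the larger conditional entropy. Then $\epsilon(V)\ge\epsilon(Q)$ and
$h(V)\ge h(Q)$, so
\[
D(V\|P)=-\epsilon(V)-h(V)-H_Q(Y)\le D(Q\|P).
\]
Since also $h(V)\ge h(Q')$, we have $J(V,V)\le J(Q,Q')=E$.

For large $N$, choose $N$--types $V_N\to V$ with exactly the same support as $P$.
Given that $(\bX,\bY)$ has type $V_N$ and $\bY=\by$, the vector $\bX$ is uniform
on $\calT=\calT(V_N|\by)$ and independent of $f$. The size $L$ of $\calT$
satisfies $L\doteq e^{Nh(V)}$, and $L\ge2$ because $H(X|Y)>0$. For any $f$, at
most one vector in each bin is reconstructed correctly. So the decoder fails on
at least half of those members of $\calT$ that share their bin with another
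member of $\calT$. By (\ref{word}), (\ref{prob}) and (\ref{one}),
\[
NP_b\ge K^{-1}e^{-ND(V_N\|P)}\cdot\frac14\min\Big\{1,\frac{L-1}{M}\Big\}
\doteq e^{-NJ(V,V)}\ge e^{-NE}.
\]

\medskip
\noindent
{\it Case 2: $\epsilon(Q')<\epsilon(Q)$.} Here $G(Q,Q')\ge0$ forces $h(Q')>R$, so
$E=D(Q\|P)$. There are letters $a,b\in\calX$ and $c\in\calY$ with
$0<P(a,c)<P(b,c)$, since otherwise $\epsilon(Q)$ and $\epsilon(Q')$ would both be
determined by the common $Y$--marginal. Put $\gamma=[P(b,c)/P(a,c)]^\beta>1$.

Fix $0<t<1$ and let $V=(1-t)Q+tQ'$. Then $\epsilon(V)<\epsilon(Q)$, so
$G(V,Q')>0$. With $n=N-1$, choose pairs of $n$--types $(V_n,Q_n')\in\calS$ that
tend to $(V,Q')$. (Round the distribution $Q_Y(y)V(x|y)Q'(x'|y)$ to multiples of
$1/n$, keeping its zeros, and take marginals.) Consider the source pairs
\[
\bx=(a,\tilde{\bx}),\qquad\by=(c,\tilde{\by}),\qquad
(\tilde{\bx},\tilde{\by})\mbox{ of type }V_n.
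\]
By (\ref{prob}), their total probability is $\doteq e^{-ND(V\|P)}$. Condition on
any one of them, and for $s\in\{a,b\}$ set
\[
S_s=\sum_{\bz\in\calX^n\setminus\{\tilde{\bx}\}}
\frac{P^\beta(\bz,\tilde{\by})}{P^\beta(\tilde{\bx},\tilde{\by})}\,
\calI[f(s,\bz)=f(\bx)].
\]
Then $Z_1(a)=P^\beta(\bx,\by)(1+S_a)$ and $Z_1(b)\ge P^\beta(\bx,\by)\gamma S_b$.
Hence $Z_1(b)>Z_1(a)$, and the decoder errs, whenever
\begin{equation}
\label{two}
S_b\ge S_a\qquad\mbox{and}\qquad(\gamma-1)S_b>1.
\end{equation}
The variables $S_a$ and $S_b$ are independent and identically distributed, so the
first event has probability at least $1/2$.

For the second event, let $\Omega$ count the $\bz\in\calT(Q_n'|\tilde{\by})$ with
$f(b,\bz)=f(\bx)$. It is binomial with mean $\mu\doteq e^{N[h(Q')-R]}\to\infty$,
and Chebyshev's inequality gives $\Pr\{\Omega<\mu/2\}\le4/\mu$. For large $N$, we
have $V_n\ne Q_n'$, so none of these $\bz$ equals $\tilde{\bx}$. Thus
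$\Omega\ge\mu/2$ implies
\[
S_b\ge\frac\mu2\,e^{n\beta[\epsilon(Q_n')-\epsilon(V_n)]}
\doteq e^{NG(V,Q')}\to\infty.
\]
These bounds depend on $(\bx,\by)$ only through the types. For large $N$,
therefore, (\ref{two}) has conditional probability at least $1/2-4/\mu\ge1/4$ for
every pair under consideration. It follows that
$\limsup_N[-\frac1N\ln P_b]\le D(V\|P)$. As $t\to0$, the right--hand side tends
to $D(Q\|P)=E$, and the theorem is proved. \hfill$\Box$

\end{document}
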